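\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\bNat}{\overline{\operatorname{Nat}}}
\newcommand{\bC}{\overline C}
\newcommand{\lD}{l\mathcal D}
\newcommand{\hlD}{\widehat{l\mathcal D}}
\newcommand{\iplD}{ipl\mathcal D}
\newcommand{\ilD}{il\mathcal D}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\cF}{\mathscr F}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
\newcommand{\oc}[2]{[\begin{subarray}{c}#1\\#2\end{subarray}]}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
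\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[All operations for commutative Frobenius algebras]{All operations on the Hochschild complex of commutative Frobenius algebras via completed looped diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complex of formal operations on the Hochschild chains of commutative Frobenius dg-algebras, with or without counit, over any commutative ring. It is chain homotopy equivalent to the completion of Klamt's complex of looped diagrams at an augmentation ideal. The completed complexes form a dg-category. They are the image of Klamt's map on products of irreducible diagrams, but that map is not a quasi-isomorphism. In characteristic zero we prove that, for algebras of finite rank, every operation natural in the algebra and the ground ring is formal. We also show that the connected operations of genus $g$ have no homology in degrees $0<i<g$, and that this bound is sharp.
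\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a commutative Frobenius dg-algebra and let $\bC_*(A)$ be its normalized Hochschild complex. This paper is about the maps
\begin{equation}\label{eq:op}
\bC_*(A)^{\otimes n_1}\otimes A^{\otimes m_1}\longrightarrow \bC_*(A)^{\otimes n_2}\otimes A^{\otimes m_2}
\end{equation}
that can be defined for all such $A$ at once. For algebras over a PROP $\mathcal E$, Wahl \cite{Wah16} organizes the maps given by universal formulas into a chain complex $\bNat_{\mathcal E}$ of \emph{formal operations}. Let $cFr$ be the PROP of commutative Frobenius algebras and $cFr_+$ its version without counit. Klamt \cite{Kla13a} constructed a dg-category $\lD$ of \emph{looped diagrams} and a dg-functor $J:\lD\to\bNat_{cFr}$, and extended $J$ to certain infinite sums of diagrams. Three questions remained. Are these all the formal operations? Which relations hold between them? Is every natural operation formal? We answer the first two in general and the third in characteristic zero.

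We first recall what is known for neighbouring kinds of algebras. For symmetric Frobenius algebras, Wahl \cite[Theorem 3.8]{Wah16} showed that the Sullivan diagrams of \cite{TZ06,WW16} give all formal operations up to quasi-isomorphism. For commutative algebras over a field, Klamt \cite{Kla13b} showed that all classes are built from infinite sums of Loday's shuffle operations, Connes' operator and the shuffle product. Recently Bianchi and Zhang \cite{BZ26} identified the spaces of universal operations for $E_\infty$-Frobenius algebras with spaces of graph cobordisms. Their theorem concerns operations that exist in every suitable symmetric monoidal $\infty$-category. It therefore sees neither the relations special to strict algebras nor the infinite sums that exist only in a linear setting.

Strict commutative Frobenius algebras arise in rational string topology. A simply connected closed manifold $M$ has a model $A$ of this kind \cite{LS08}, and the homology of $\bC_*(A)$ is the cohomology of the free loop space $LM$. Operations \eqref{eq:op} thus give string operations on $H^*(LM;\Q)$, see \cite[Section 6]{WW16}.

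\medskip

We turn to the results. A looped diagram consists of a commutative Sullivan diagram $\Gamma$ and $n_1$ loops in a graph $G(\Gamma)$. The loops form an element of a product $\Pi(\Gamma)$ of free groups, so $\lD$ is a sum of group rings $\K[\Pi(\Gamma)]$. Let $\hlD$ be its completion with respect to the powers of the augmentation ideals.

\begin{Th}[see Theorem \ref{Th:main}]\label{Th:A}
Over every commutative ring and for all $n_1,m_1,n_2,m_2$, the map $J$ extends to split injective chain homotopy equivalences
\begin{align*}
\widehat J&:\hlD(\oc{n_1}{m_1},\oc{n_2}{m_2})\longrightarrow\bNat_{cFr}(\oc{n_1}{m_1},\oc{n_2}{m_2}),\\
\widehat J&:\hlD_+(\oc{n_1}{m_1},\oc{n_2}{m_2})\longrightarrow\bNat_{cFr_+}(\oc{n_1}{m_1},\oc{n_2}{m_2}).
\end{align*}
The images are dg-subcategories. Hence $\hlD$ and $\hlD_+$ are dg-categories, quasi-isomorphic to the dg-categories of all formal operations.
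\end{Th}

The same holds when the coproduct has an arbitrary degree (Proposition \ref{prop:shift}). For the proof we forget the inputs $a_1,\dots,a_j$ of each Hochschild chain $a_0\otimes\dots\otimes a_j$. Over a fixed diagram $\Gamma$ we then find the cosimplicial model of the loop space of $G(\Gamma)$. That this model computes truncated group rings is a theorem of Beilinson \cite{DG05}, given in integral form by Looijenga \cite{Loo24}. We prove the version for graphs that we need. The space-level argument of \cite{BZ26} also proceeds by forgetting inputs.

Klamt's infinite sums come from a different filtration, which counts how often a loop returns to its starting point. For positively oriented loops it gives a complex $\iplD$, whose elements cannot always be composed. It has the right image but the wrong homology.

\begin{Th}[see Theorem \ref{Th:ipl}]\label{Th:B}
The image of Klamt's map $\iplD\to\bNat_{cFr}$ is exactly $\widehat J(\hlD)$. The map is not a quasi-isomorphism: for operations $\bC_*(A)\to\bC_*(A)$ it is not injective on $H_3$.
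\end{Th}

Next we pass from formal to natural operations. For a fixed ground field there are natural operations that are not formal (Remark \ref{rem:basechange}). They disappear once we ask for compatibility with extension of scalars.

\begin{Th}[see Theorem \ref{Th:natural}]\label{Th:C}
Let $\K$ be a field of characteristic zero. Consider ungraded commutative Frobenius algebras that are free of finite rank over a varying commutative $\K$-algebra. The complex of all operations \eqref{eq:op} that commute with extension of scalars and with maps preserving unit, product and coproduct is isomorphic to $\bNat_{cFr_+}$. It is therefore chain homotopy equivalent to $\hlD_+$. The same holds for commutative cocommutative open Frobenius algebras.
\end{Th}

Finally we use the model to compute homology. A connected diagram has a genus $g$, and the connected diagrams of genus $g$ give a direct summand $\bNat_g$ of the formal operations.

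\begin{Th}[see Theorem \ref{Th:gap}]\label{Th:D}
Let $n_2\geq1$ and $g\geq 1$. Then $H_0(\bNat_g)\cong\K$ and $H_i(\bNat_g)=0$ for $0<i<g$. If $n_1\geq1$ or $g$ is odd, some class in $H_g(\bNat_g)$ acts non-trivially on the Hochschild homology of $\K[x]/(x^2)$.
\end{Th}

\begin{Co}[see Corollary \ref{cor:string}]\label{Co:E}
Let $\Sigma$ be a connected surface of genus $g_\Sigma$ with at least one outgoing boundary circle and $b$ other boundary circles. A class of degree $0<i<2g_\Sigma+b-1$ in the homology of the Sullivan diagrams of type $\Sigma$ acts trivially on the Hochschild homology of commutative Frobenius dg-algebras. The corresponding rational string operations of simply connected closed manifolds vanish in the same range.
\end{Co}

For one outgoing circle, the connectivity theorem of Boes and Egas Santander \cite{BES17} gives the range $0<i<b-1$, for all symmetric Frobenius algebras. Tamanoi \cite{Tam08} proved that the string operations given by stable classes of mapping class groups vanish.

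We do not give a closed formula for $H_i(\bNat_g)$ when $i\geq g$, and we do not know whether Theorem \ref{Th:C} holds in positive characteristic.

\medskip

Section \ref{sec:def} introduces the diagram complexes and their completion. Section \ref{sec:formal} proves Theorem \ref{Th:A}. Sections \ref{sec:ipl}, \ref{sec:natural} and \ref{sec:gap} prove Theorems \ref{Th:B}, \ref{Th:C} and \ref{Th:D}, and can be read in any order. Appendix \ref{sec:overview} lists the complexes.

\subsection*{Conventions}
We work over a non-zero commutative ring $\K$. Simplicial differentials are $\sum(-1)^sd_s$, and maps act from the left. The papers \cite{Kla13a,Wah16} use other sign conventions, and comparisons with them are understood up to this change. Products and inverse limits of graded modules are taken degreewise. The numbers $n_1,m_1,n_2,m_2\in\N=\{0,1,\dots\}$ are usually dropped from the notation.

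\section{Definitions of diagram complexes}\label{sec:def}

\subsection{Cobordisms and their graphs}

\begin{Def}
A \emph{cobordism} from a finite set $P$ of \emph{inputs} to a finite set $Q$ of \emph{outputs} is an isomorphism class of the following data: a finite set $V$ of \emph{vertices}, a \emph{genus} $g_v\in\N$ for each $v\in V$, and a map $P\sqcup Q\to V$. It is \emph{positive} if every vertex carries an output.
\end{Def}

The vertices stand for the components of an oriented surface. The cobordisms form a basis of $cFr(P,Q)$, see \cite{Koc04}. The positive ones span the PROP $cFr_+$ of commutative cocommutative open Frobenius algebras \cite[Section 2.1]{Kla13a}.

Write $m$, $\Delta$ and $\varepsilon$ for the product, coproduct and counit, and $h=m\Delta(1)$ for the handle element. A vertex $v$ multiplies its inputs together with $h^{g_v}$. It then applies an iterated coproduct, or $\varepsilon$ if it has no outputs. A map of finite sets defines a morphism in $cFr_+$, built from products and units. Precomposition with $P'\to P$ simply composes this map with $P\to V$.

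For $\bj\in\N^{n_1}$ and $\bk\in\N^{n_2}$ put $|\bj|=\sum j_i$, $|\bk|=\sum k_a$ and
\begin{align*}
X_\bj&=\{(i,s)\mid 1\leq i\leq n_1,\ 0\leq s\leq j_i\}\sqcup\{1,\dots,m_1\},\\
Y_\bk&=\{(a,s)\mid 1\leq a\leq n_2,\ 0\leq s\leq k_a\}\sqcup\{1,\dots,m_2\}.
\end{align*}
These sets index the tensor factors on the two sides of \eqref{eq:op}. The pairs with a fixed first entry form a \emph{circle}. Pairs with $s=0$ are called \emph{base} elements, and pairs with $s\geq1$ are called \emph{inner}.

\begin{Def}
A \emph{diagram} with inputs $P$ is a cobordism $\Gamma$ from $P$ to some $Y_\bk$. Its degree is $|\Gamma|=|\bk|$. Its \emph{graph} $G(\Gamma)$ has vertex set $V$ and one directed edge $e=(a,s)$ for each pair in $Y_\bk$. This edge runs from the vertex of the output $(a,s)$ to the vertex of $(a,s+1)$, where $s$ is read modulo $k_a+1$. We order the edges lexicographically and put $\sgn(e)=(-1)^{k_1+\dots+k_{a-1}+s}$.
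\end{Def}

The diagrams with inputs $P$ form an $n_2$-fold simplicial set. If $k_a\geq1$, the face $d_e$ multiplies the two outputs at the ends of $e=(a,s)$, and it collapses the edge $e$ of the graph. If $e$ joins two distinct vertices, their genera are added. If $e$ is a loop, the genus of its vertex goes up by one.

A degeneracy subdivides an edge by a \emph{trivial vertex}, that is, a vertex of genus zero carrying one inner output and nothing else. So a diagram is non-degenerate if and only if it has no trivial vertex. A vertex formed by collapsing an edge can only be trivial if both ends of the edge were trivial. Hence faces of non-degenerate diagrams are non-degenerate.

Let $S_*(P)$ be the normalized chain complex. It has the non-degenerate diagrams as a basis, and degenerate diagrams are read as zero. Its differential is
\begin{equation}\label{eq:partial}
\partial=\sum_e\sgn(e)\,d_e ,
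\end{equation}
where such sums run over the edges of the circles with $k_a\geq1$. This is the complex of commutative Sullivan diagrams \cite[Lemma 2.2]{Kla13a}. Our vertices and edges are Klamt's arc components and boundary segments.

\subsection{Looped diagrams and their completion}
Let $\Gamma$ be a non-degenerate diagram with inputs $X_0$. Let $v_i$ be the vertex of the input $(i,0)$ and let $G_i$ be the component of $G(\Gamma)$ containing it. Put
\[\Pi(\Gamma)=\prod_{i=1}^{n_1}\pi_1(G_i,v_i),\]
and let $I(\Gamma)\subset\K[\Pi(\Gamma)]$ be the augmentation ideal. Collapsing an edge induces a homomorphism $\Pi(\Gamma)\to\Pi(d_e\Gamma)$.

\begin{Def}\label{def:lD}
The complex of \emph{looped diagrams} is $\lD=\bigoplus_\Gamma\K[\Pi(\Gamma)]$, with the summand of $\Gamma$ in degree $|\Gamma|$ and with differential \eqref{eq:partial}. We write $(\Gamma,u)$ for the element $u$ of this summand. The subcomplexes $F^N\lD=\bigoplus_\Gamma I(\Gamma)^N$ define the complex of \emph{completed looped diagrams}
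\[\hlD=\varprojlim_N\ \lD/F^N\lD .\]
Using only positive diagrams gives $\lD_+$ and $\hlD_+$.
\end{Def}

Representing loops by reduced edge paths identifies $\lD$ and $\lD_+$ with the complexes of \cite[Section 1.2]{Kla13a}.

\subsection{The genus of a diagram}\label{sec:genus}
We call a diagram \emph{connected} if its graph is connected. Its \emph{genus} is then
\[g(\Gamma)=\sum_v g_v+|\Gamma|-|V|+1 .\]
Connectedness, genus and positivity are unchanged by faces, by degeneracies, and by adding or forgetting inputs.

\begin{Lemma}\label{le:degree}
Let $n_2\geq1$, and let $\Gamma$ be a connected non-degenerate diagram of genus $g$ with inputs $X_0$. Put $t=\sum_vg_v$. Then
\[g-t\leq|\Gamma|\leq 2g+2n_2-2+n_1+m_1+m_2 .\]
\end{Lemma}
\begin{proof}
The first inequality says that $|V|\geq1$. At most $n_2$ vertices carry a base output. Any other vertex $v$ lies on an edge, so it carries an inner output. As $v$ is not trivial, $g_v$ plus the number of its inputs and outputs is at least two. Thus $2(|V|-n_2)\leq t+|\Gamma|+n_1+m_1+m_2$. Now substitute $|V|=t+|\Gamma|+1-g$.
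\end{proof}

\section{The formal operations for commutative Frobenius algebras}\label{sec:formal}

We treat $cFr$. Every construction in this section respects positivity, connectedness and genus. So the proofs apply without change to $cFr_+$ and to the connected diagrams of a fixed genus.

\subsection{Formal operations}\label{sec:nat}
Precomposition with the Hochschild faces and degeneracies makes $\bj\mapsto S_*(X_\bj)$ an $n_1$-fold cosimplicial chain complex. Suppose that the $i$-th circle has inputs $0,\dots,j$. The coface $d_i^s$ doubles the input $s$ if $s\leq j$, and $d_i^{j+1}$ appends a copy of the input $0$. A codegeneracy forgets one inner input.

Let $U=\prod_\bj S_{*+|\bj|}(X_\bj)$ be the total complex. On an element $f$ of degree $p$ its differential is
\begin{equation}\label{eq:D}
Df=\partial f-(-1)^p\delta f,\qquad \delta=\sum_{i,s}(-1)^{j_1+\dots+j_{i-1}+s}d_i^s .
\end{equation}
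By \cite[Theorem 2.1]{Wah16}, the complex $\bNat_{cFr}$ of formal operations on normalized chains is the subcomplex of $U$ annihilated by all codegeneracies. The reader may take this as the definition. The component $f_\bj$ is the formula by which $f$ acts in Hochschild multidegree $\bj$, and composition is induced by that of $cFr$. By the normalization theorem, $\bNat_{cFr}\to U$ is a split injective chain homotopy equivalence.

We filter these complexes by letting $F^N$ consist of the $f$ with $f_\bj=0$ for $|\bj|<N$. The filtration is complete.

\begin{Def}
A diagram with inputs $X_\bj$ is \emph{transparent} if every inner input lies on a vertex of genus zero which carries only this input and one inner output. An element of $U$ is transparent if it involves only transparent diagrams. A diagram is \emph{anchored} if, for each $i$, all inputs $(i,s)$ lie in the same component of its graph.
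\end{Def}

A transparent operation moves the factors $a_1,\dots,a_j$ of a Hochschild chain to inner positions of the result without changing them. Forgetting an inner input of a transparent diagram leaves a trivial vertex. Hence transparent elements lie in $\bNat_{cFr}$. Identities are transparent, and so are composites of transparent operations.

\subsection{Splitting off the unanchored diagrams}\label{sec:anchor}
Let $U^{an}$ be the part of $U$ formed by the anchored diagrams. Let $U^i$ be the part formed by the diagrams in which the $i$-th circle is the first whose inputs meet more than one component. Faces and cofaces preserve these conditions, so $U=U^{an}\oplus U^1\oplus\dots\oplus U^{n_1}$ as complexes.

\begin{Lemma}\label{le:unanchored}
Each $U^i$ has a contracting homotopy that vanishes on transparent elements.
\end{Lemma}
\begin{proof}
We only display the inputs $0,\dots,j$ of the $i$-th circle, and write $\delta_i=\sum_s(-1)^sd^s$. Let $\sigma_l$ forget the input $l$. For a diagram $\Theta$ in $U^i$, let $r\geq1$ be the first input outside the component of the input $0$. Put
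\[H\Theta=(-1)^r\sigma_{r-1}\Theta\quad\text{if } r\geq2,\qquad H\Theta=0\quad\text{if }r=1 .\]
The number $r$ is unchanged by the simplicial operators on the outputs and by the cofaces of the other circles. So $H$ is a well-defined map $U^i\to U^i$ commuting with all of these.

The coface $d^s$ raises $r$ by one if $s\leq r-1$, and preserves it otherwise. For $r\geq2$ the cosimplicial identities give
\[H\delta_i\Theta=\sum_{s\leq r-2}(-1)^{s+r+1}d^s\sigma_{r-1}\Theta+\Theta+\sum_{s\geq r}(-1)^{s+r}d^{s-1}\sigma_{r-1}\Theta=\Theta-\delta_iH\Theta .\]
For $r=1$ only $d^0$ contributes, and $H\delta_i\Theta=\Theta$. Now multiply $H$ by the sign that $\delta_i$ carries in \eqref{eq:D}. The result anticommutes with the other summands of $D$, so it contracts $U^i$. It vanishes on transparent diagrams because it forgets an inner input.
\end{proof}

The anchored diagrams are also closed under codegeneracies. Put $\overline U{}^{an}=U^{an}\cap\bNat_{cFr}$. By the normalization theorem and the lemma, both maps $\overline U{}^{an}\to U^{an}\to U$ are split injective chain homotopy equivalences. Their composite factors through the equivalence $\bNat_{cFr}\to U$. Therefore
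\begin{equation}\label{eq:anchored}
\overline U{}^{an}\longrightarrow\bNat_{cFr}\quad\text{is a split injective chain homotopy equivalence.}
\end{equation}

\subsection{Anchored diagrams as cells}
Let $\Gamma$ be a non-degenerate diagram with inputs $X_0$, and put $G^\bj=\prod_iG_i^{j_i}$. The coordinates of this space are indexed by the inner elements of $X_\bj$. We subdivide its cubes along the loci where two coordinates on the same edge agree.

A cell $c$ then records which coordinates lie on which vertex or open edge, together with the weak order of the coordinates on each edge. Let $n_e$ be the number of distinct points on the open edge $e$. The cell is the interior of $\prod_e\Delta^{n_e}$, where $\Delta^n=\{0\leq t_1\leq\dots\leq t_n\leq1\}$. We orient it by the order of the edges and by $dt_1\wedge\dots\wedge dt_n$ on each factor. We write $C_*$ for cellular chains.

A cell $c$ determines a diagram $\Gamma_c$ with inputs $X_\bj$. To obtain it, subdivide each edge $e$ of $\Gamma$ by $n_e$ trivial vertices and place each inner input where $c$ puts the corresponding coordinate. The diagram $\Gamma_c$ is anchored and non-degenerate.

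Conversely, take an anchored non-degenerate diagram, forget its inner inputs and remove the resulting trivial vertices. This produces a pair $(\Gamma,c)$. The cell $c$ is unambiguous, because every vertex of $G_i$ carries an output or the input $(i,0)$. So $(\Gamma,c)\mapsto\Gamma_c$ is a bijection onto the anchored non-degenerate diagrams. Moreover, $\Gamma_c$ is transparent exactly when $c$ has the top dimension $|\bj|$.

We put
\begin{equation}\label{eq:sign}
[\Gamma,c]=\Big(\prod_e\eta(e)^{n_e}\Big)\Gamma_c,\qquad \eta(e)=(-1)^{|\Gamma|}\sgn(e),
\end{equation}
with the product over all edges of $\Gamma$, and extend linearly in $c$.

The spaces $G^\bj$ form a multi-cosimplicial space. On the $i$-th group of coordinates, the first and last cofaces insert $v_i$ at the two ends, the other cofaces double a coordinate, and the codegeneracies drop a coordinate. These maps are cellular. So is the map $G(\Gamma)^\bj\to G(d_e\Gamma)^\bj$ induced by collapsing $e$, which we also call $d_e$.

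\begin{Lemma}\label{le:cells}
The map $c\mapsto[\Gamma,c]$ commutes with cofaces and codegeneracies, and
\begin{equation}\label{eq:cells}
\partial[\Gamma,c]=\sum_e\sgn(e)\,[d_e\Gamma,(d_e)_*c]-(-1)^{|\Gamma|}[\Gamma,\partial c].
\end{equation}
\end{Lemma}
\begin{proof}
A coface changes neither the numbers $n_e$ nor the orientation. The same is true of a codegeneracy, unless the dropped coordinate is alone at an interior point of an edge. In that case the dimension of the cell drops and the diagram becomes degenerate, so both sides vanish.

Put $n_{<e}=\sum_{e'<e}n_{e'}$. If $n_e>0$, the edge $e$ is cut into pieces numbered $r=0,\dots,n_e$. The $r$-th piece has sign $\sgn(e)(-1)^{n_{<e}+r}$ in $\Gamma_c$. Collapsing it gives $\Gamma_{c'}$, where $c'$ is the face $t_r=t_{r+1}$ of the factor $\Delta^{n_e}$, with $t_0=0$ and $t_{n_e+1}=1$. So this piece contributes
\[\eta(e)\sgn(e)(-1)^{n_{<e}+r}[\Gamma,c']=(-1)^{|\Gamma|+n_{<e}+r}[\Gamma,c']\]
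to $\partial[\Gamma,c]$. The same face has sign $(-1)^{n_{<e}+r+1}$ in $\partial c$. This accounts for the last term of \eqref{eq:cells}. For such an edge $(d_e)_*c=0$, since the dimension drops.

If $n_e=0$, the edge $e$ has sign $\sgn(e)(-1)^{n_{<e}}$ in $\Gamma_c$, and collapsing it gives $(d_e\Gamma)_{d_ec}$. Passing from $\Gamma$ to $d_e\Gamma$ changes $\eta(e')$ exactly for $e'<e$. This cancels the factor $(-1)^{n_{<e}}$ and gives the first term.
\end{proof}

Let $K_\bj(\Gamma)\subset C_*(G^\bj)$ be the intersection of the kernels of the codegeneracies. By the lemma,
\begin{equation}\label{eq:Uan}
\overline U{}^{an}=\prod_\bj\bigoplus_\Gamma K_\bj(\Gamma)
\end{equation}
as graded modules, where $[\Gamma,c]$ has degree $|\Gamma|+\dim c-|\bj|$. Let $Z_\bj(\Gamma)\subset K_\bj(\Gamma)$ be the module of cycles of top dimension.

\begin{Lemma}\label{le:K}
The cross product is an isomorphism $\bigotimes_iH_1(G_i;\K)^{\otimes j_i}\cong Z_\bj(\Gamma)$. There is a decomposition of complexes $K_\bj(\Gamma)=Z_\bj(\Gamma)\oplus W_\bj(\Gamma)$ with $W_\bj(\Gamma)$ contractible.
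\end{Lemma}
\begin{proof}
Let $\rho_l$ be the self-map of $G^\bj$ that replaces the coordinate $l$ by its base vertex. The $\rho_l$ are commuting idempotents, and $K_\bj(\Gamma)$ is the image of $\prod_l(1-\rho_{l*})$. So it is a complex of projective modules in degrees $0,\dots,|\bj|$. By the K\"unneth theorem its homology is $\bigotimes_i\widetilde H_*(G_i;\K)^{\otimes j_i}$. As the $G_i$ are connected graphs, this lies in the top degree. A bounded complex of projectives that is exact below the top degree is the sum of its top cycles and a contractible complex.
\end{proof}

\subsection{The operation of a looped diagram}
An edge path $\gamma$ of length $\ell$ in a graph $G$ is a map $[0,\ell]\to G$. Let $c_j(\gamma)\in C_j(G^j)$ be the image under $\gamma^{\times j}$ of the fundamental chain of the simplex $\{0\leq t_1\leq\dots\leq t_j\leq\ell\}$. In particular $c_0(\gamma)=1$. These are the chains underlying Chen's iterated integrals \cite{Che77}. Cutting the simplex at the point where two paths meet gives
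\begin{equation}\label{eq:chen}
c_j(\alpha\beta)=\sum_{r=0}^jc_r(\alpha)\times c_{j-r}(\beta).
\end{equation}
For a loop $\gamma$ at the base vertex, the boundary of the simplex gives
\begin{equation}\label{eq:bdry}
\partial c_j(\gamma)=-\sum_{s=0}^j(-1)^sd^s_*\,c_{j-1}(\gamma).
\end{equation}

Consider the loop in an interval that runs to the other end and back. By \eqref{eq:bdry} and induction, its chains $c_j$ with $j\geq1$ are top-dimensional cycles in a cube, so they vanish. By \eqref{eq:chen}, backtracking therefore does not change $c_j(\gamma)$, and $c_j$ is defined on the fundamental group.

For $\gamma=(\gamma_1,\dots,\gamma_{n_1})\in\Pi(\Gamma)$ put $c_\bj(\gamma)=c_{j_1}(\gamma_1)\times\dots\times c_{j_{n_1}}(\gamma_{n_1})$, and extend linearly to $\K[\Pi(\Gamma)]$.

\begin{Def}
The map $J:\lD\to\overline U{}^{an}$ is given by $J(\Gamma,u)_\bj=[\Gamma,c_\bj(u)]$.
\end{Def}

Thus $J(\Gamma,\gamma)$ is the signed sum of all ways of distributing the inner inputs of the $i$-th circle, in their order, along $\gamma_i$. It is transparent, and $J$ is the map of \cite[Theorem 2.3]{Kla13a}. The signs are those given by orientations. In particular, an input placed on an edge that is traversed backwards contributes a factor $-1$.

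\begin{Prop}\label{prop:gr}
The map $J$ is a filtered chain map. For each $\Gamma$ and $N$, the maps $c_\bj$ induce an isomorphism
\[I(\Gamma)^N/I(\Gamma)^{N+1}\cong\bigoplus_{|\bj|=N}Z_\bj(\Gamma).\]
\end{Prop}
\begin{proof}
By \eqref{eq:bdry}, the family $c=(c_\bj(u))_\bj$ satisfies $\partial c+\delta c=0$. By \eqref{eq:chen}, $(d_e)_*c_\bj(u)=c_\bj(d_eu)$. Hence \eqref{eq:D} and \eqref{eq:cells} give $DJ=J\partial$.

The ideal $I(\Gamma)^N$ is spanned by the elements
\begin{equation}\label{eq:monomial}
u=\bigotimes_{i=1}^{n_1}(\alpha_{i,1}-1)\cdots(\alpha_{i,t_i}-1),\qquad\alpha_{i,s}\in\pi_1(G_i,v_i),
\end{equation}
with $|\bt|\geq N$. By \eqref{eq:chen}, $c_\bj(u)=0$ unless $j_i\geq t_i$ for all $i$. So $J$ is filtered. Moreover, $c_\bt(u)$ is the cross product of the homology classes of the $\alpha_{i,s}$.

If $|\bt|=N$, then modulo $I(\Gamma)^{N+1}$ the element $u$ depends multilinearly on these homology classes. By Lemma \ref{le:K} we obtain a surjection from $\bigoplus_{|\bt|=N}Z_\bt(\Gamma)$ onto $I(\Gamma)^N/I(\Gamma)^{N+1}$. The maps $c_\bj$ form a left inverse to it, so both maps are isomorphisms.
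\end{proof}

\subsection{Result and proof}
As $J$ is filtered and its target is complete, it extends to a map $\widehat J$ on $\hlD$.

\begin{Theorem}\label{Th:main}
The maps $\widehat J:\hlD\to\bNat_{cFr}$ and $\widehat J:\hlD_+\to\bNat_{cFr_+}$ are split injective chain homotopy equivalences. In both cases the image consists of the formal operations $f$ for which $f$ and $Df$ are transparent. These form a dg-subcategory.
\end{Theorem}
\begin{proof}
Choose complements as in Lemma \ref{le:K} and put $W=\prod_\bj\bigoplus_\Gamma W_\bj(\Gamma)$. By \eqref{eq:Uan} and Proposition \ref{prop:gr}, the filtered map of graded modules
\[\hlD\oplus W\longrightarrow\overline U{}^{an}\]
given by $\widehat J$ and the inclusion is an isomorphism on every $F^N/F^{N+1}$. Both sides are complete, so it is an isomorphism. Thus $\widehat J$ is degreewise split injective, and its cokernel in $\overline U{}^{an}$ is identified with $W$.

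By \eqref{eq:D} and \eqref{eq:cells}, the induced differential $D$ on $W$ has three parts. The first is the differential of each $W_\bj(\Gamma)$, up to sign. The second preserves $|\bj|$ and lowers $|\Gamma|$. The third raises $|\bj|$. Let $H$ be a contraction for the first part, chosen separately on each $W_\bj(\Gamma)$.

The chain map $\varphi=DH+HD$ is filtered. On $F^N/F^{N+1}$ the map $\varphi-\id$ lowers $|\Gamma|$, so it is locally nilpotent. Hence $\varphi$ is invertible on these quotients, and by completeness it is invertible on $W$. Then $\varphi^{-1}H$ contracts $W$. A degreewise split injection with contractible cokernel is a split injective chain homotopy equivalence. Together with \eqref{eq:anchored} this proves the first claim.

The image of $\widehat J$ is a subcomplex consisting of transparent elements. Conversely, let $f$ and $Df$ be transparent. The contraction of Lemma \ref{le:unanchored} kills the components of both $f$ and $Df$ in $U^i$. So these components vanish and $f\in\overline U{}^{an}$.

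Suppose that $f\in F^N$. For $|\bj|=N$ write $f_\bj=\sum_\Gamma[\Gamma,c_\Gamma]$ with top-dimensional chains $c_\Gamma$. By \eqref{eq:cells}, the non-transparent part of $(Df)_\bj=\partial f_\bj$ is $\sum_\Gamma\pm[\Gamma,\partial c_\Gamma]$. Therefore $c_\Gamma\in Z_\bj(\Gamma)$. Proposition \ref{prop:gr} gives $x_N\in F^N\lD$ with $f-Jx_N\in F^{N+1}$. Starting from $N=0$ and repeating the argument, we obtain $f=\widehat J(\sum_Nx_N)$.

Finally, transparent operations are closed under composition. By the Leibniz rule, so are those with transparent differential.
\end{proof}

We give $\hlD$ and $\hlD_+$ the composition for which $\widehat J$ is a dg-functor. Since $J$ is a functor \cite[Theorem 2.3]{Kla13a}, the map $\lD\to\hlD$ respects Klamt's composition.

\begin{Example}\label{ex:com}
For operations $\bC_*(A)\to\bC_*(A)$ there are two connected non-degenerate diagrams of genus zero, in degrees $0$ and $1$. Both graphs are circles. If $\sigma$ is the positive generator of the fundamental group, this part of $\hlD$ is $\K[[\sigma-1]]$ in degrees $0$ and $1$, with zero differential. The elements $(\sigma-1)^t$ give Loday's shuffle operations and their composites with Connes' operator. This is \cite[Theorem A]{Kla13b}, here over any ring.
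\end{Example}

\subsection{The shifted case}\label{sec:shift}
For $d\in\Z$, let $cFr_d$ be the PROP of commutative Frobenius algebras whose coproduct has degree $d$. Its defining relations agree with those of $cFr$ up to sign. The coproduct is a bimodule map and is $(-1)^d$-symmetric. Hence $cFr_d(P,Q)$ is a direct sum of cyclic modules $o(\Theta)$, one for each cobordism $\Theta$. The module $o(\Theta)$ lies in a single degree and is generated by any composite of structure maps of shape $\Theta$.

Put $\lD_d=\bigoplus_\Gamma o(\Gamma)\otimes\K[\Pi(\Gamma)]$ and complete as before.

\begin{Prop}\label{prop:shift}
Theorem \ref{Th:main} holds for $\widehat J:\hlD_d\to\bNat_{cFr_d}$.
\end{Prop}
\begin{proof}
The proof of Lemma \ref{le:unanchored} uses only identities between maps of finite sets, so it is unchanged.

For a cell $c$ we define a map $o(\Gamma)\to o(\Gamma_c)$. Each inner input at an old vertex is multiplied into an input or output of that vertex. By the Frobenius relation it does not matter which one. The inputs at a new vertex are multiplied together and sent to the new output. This map takes a generator to a generator. It has a left inverse, given by inserting units and multiplying the new outputs into their neighbours. So it is an isomorphism.

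These isomorphisms involve only products and units, so they commute with faces, cofaces and codegeneracies. The remaining arguments therefore apply after tensoring the summand of $\Gamma$ with $o(\Gamma)$. This preserves the splitting and the contraction in Lemma \ref{le:K}.
\end{proof}

\section{Connection to products of irreducible diagrams}\label{sec:ipl}

We recall the definitions of \cite[Section 1.4]{Kla13a}. A loop is \emph{positively oriented} if it traverses all its edges forwards. A non-constant loop at $v_i$ is \emph{irreducible} if it returns to $v_i$ only at its end. The positively oriented loops form a free monoid on the irreducible ones.

The span of the positively oriented looped diagrams thus has a basis consisting of the $(\Gamma,u)$, with $u$ as in \eqref{eq:monomial} and all $\alpha_{i,s}$ irreducible and positively oriented. The tuple $\bt$ is the \emph{type} of such an element. Writing $pl\mathcal D^{\bt}$ for the span of the elements of type $\bt$, Klamt's complex is
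\[\iplD=\prod_{\bt}pl\mathcal D^{\bt}.\]
Since $pl\mathcal D^{\bt}\subset F^{|\bt|}\lD$, there is a chain map $q:\iplD\to\hlD$. The map of \cite[Theorem 2.4]{Kla13a}, restricted to $\iplD$, is $\widehat Jq$.

\begin{Theorem}\label{Th:ipl}
The map $q:\iplD\to\hlD$ is surjective. For $n_1=n_2=1$ and $m_1=m_2=0$ it is not injective on $H_3$. Both statements also hold for positive diagrams.
\end{Theorem}
\begin{proof}
Each edge of $G_i$ lies on a directed cycle, namely its circle. So for every vertex $w$ of $G_i$ there are directed paths $\alpha_w$ from $v_i$ to $w$ and $\beta_w$ from $w$ to $v_i$. The group $H_1(G_i)$ is generated by the cycles $\alpha_w+e-\alpha_{w'}$, for edges $e$ from $w$ to $w'$. Such a cycle is the difference of the positively oriented loops $\alpha_we\beta_{w'}$ and $\alpha_{w'}\beta_{w'}$. Hence the irreducible positively oriented loops generate $H_1(G_i)$.

By Proposition \ref{prop:gr}, the types with $|\bt|=N$ therefore span $F^N\lD/F^{N+1}\lD$. Successive approximation shows that $q$ is onto.

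For the second claim we use three positive diagrams $\Gamma_1,\Gamma_2,\Gamma_3$ of degree $3$, with outputs $0,1,2,3$. The diagram $\Gamma_r$ has three vertices, all of genus zero. One carries only the output $0$. The vertex $v$ carries the input and the output $r$. The vertex $w$ carries the other two outputs.

The graph of $\Gamma_r$ consists of two directed cycles meeting at $w$. Let $\beta$ be the one that does not contain $v$. The irreducible positively oriented loops at $v$ are the loops $\gamma_n$, $n\geq0$, which go to $w$, run $n$ times around $\beta$ and return to $v$. In the fundamental group $\gamma_2=\gamma_1\gamma_0^{-1}\gamma_1$. Put
\[u=\gamma_2-\gamma_1\sum_{t\geq0}(1-\gamma_0)^t\,\gamma_1,\qquad z=\sum_{r=1}^3(\Gamma_r,u)\in\iplD .\]
Here $u$ is a power series in the non-commuting variables $\gamma_n-1$. The coefficient of $\gamma_2-1$ is $1$, so $z\neq0$. On the other hand $q(z)=0$.

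We check that $z$ is a cycle. Each of the faces $d_1$ and $d_2$ either joins $v$ to $w$ or collapses $\beta$. In both cases the irreducible positively oriented loops of the new graph are a free basis of its fundamental group. So the group embeds in the power series ring on these loops, and $u$ is sent to the image of $\gamma_2-\gamma_1\gamma_0^{-1}\gamma_1=0$.

For $s\in\Z/3$ let $\Lambda_s$ be the diagram of degree $2$ with two vertices of genus zero, one carrying the input and the output $s$, and the other carrying the remaining outputs. Then $d_0\Gamma_r=\Lambda_{r-1}$ and $d_3\Gamma_r=\Lambda_r$, and both faces preserve the loops $\gamma_n$. So $\partial z=\sum_r\big((\Lambda_{r-1},u)-(\Lambda_r,u)\big)=0$.

The $\Gamma_r$ are connected of genus one. By Lemma \ref{le:degree} there is no non-degenerate connected diagram of genus one in degree $4$. Hence $z$ is not a boundary.
\end{proof}

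\begin{Remark}
In Klamt's larger product $\ilD$, where loops of both orientations are allowed, injectivity on homology already fails in degree zero. In the notation of Example \ref{ex:com}, the element $\sigma^{-1}-\sum_{t\geq0}(1-\sigma)^t$ acts trivially. Its component of type one is $(\sigma^{-1}-1)+(\sigma-1)\neq0$, and the differential vanishes on this part of the complex.
\end{Remark}

\section{The natural operations in characteristic zero}\label{sec:natural}

In this section $\K$ is a field of characteristic zero.

\subsection{Two categories of algebras}
Let $\cF$ be the category of pairs $(R,A)$, where $R$ is a commutative $\K$-algebra and $A$ is an ungraded commutative cocommutative open Frobenius algebra over $R$, free of finite rank. A morphism $(R,A)\to(R',A')$ consists of a $\K$-algebra map $R\to R'$ and an $R'$-linear map $R'\otimes_RA\to A'$ preserving unit, product and coproduct. Let $\cF^u$ be the full subcategory of the algebras that have a counit. In both categories the projections $A\times A'\to A$ are morphisms.

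A \emph{natural operation} on one of these categories is a family of $R$-linear maps \eqref{eq:op} of a fixed degree that commutes with all morphisms. Here all tensor products are taken over $R$. The natural operations form a chain complex.

\subsection{Result and proof}

\begin{Theorem}\label{Th:natural}
Evaluation is an isomorphism from $\bNat_{cFr_+}$ to the complex of natural operations on $\cF$, and also to the complex of natural operations on $\cF^u$. Hence both complexes are chain homotopy equivalent to $\hlD_+$.
\end{Theorem}

The analogous statement for algebras over an operad is discussed in \cite[Section 2.2]{Wah16}. We use semisimple algebras and classical invariant theory. Let $T_n$ be the Frobenius algebra over $\K[t_1^{\pm1},\dots,t_n^{\pm1}]$ with a basis of orthogonal idempotents $b_1,\dots,b_n$ and with $\Delta b_l=t_l\,b_l\otimes b_l$. Semisimple algebras were used to distinguish cobordisms in \cite{GPT17}. We need linear independence.

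\begin{Lemma}\label{le:indep}
The positive cobordisms from $P$ to $Q$ act on $T_n$ by $\K$-linearly independent maps if $n\geq|Q|$. For any finite set $\mathcal G$ of them, there are a commutative Frobenius algebra $T$ over $\K$ and a tuple $y\in T^P$ such that the elements $\Theta(y)\in T^{\otimes Q}$, $\Theta\in\mathcal G$, are linearly independent.
\end{Lemma}
\begin{proof}
The matrix entries of $\Theta$ are indexed by maps $\kappa:P\sqcup Q\to\{1,\dots,n\}$. The entry vanishes unless $\kappa$ is constant on the inputs and outputs of each vertex. In that case it is $\prod_vt_{\kappa(v)}^{\,g_v+q_v-1}$, where $q_v$ is the number of outputs of $v$.

Each cobordism partitions $P\sqcup Q$ into at most $|Q|$ blocks. In a non-trivial linear combination, choose a partition that occurs and has the largest number of blocks. Choose $\kappa$ with exactly these blocks as its non-empty fibres. Only cobordisms with this partition contribute to the entry at $\kappa$, and they give distinct monomials. This proves the first claim.

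As $\K$ is infinite, every non-zero combination is detected by some specialization of the $t_l$ in $\K^\times$ and some tuple of inputs. Finitely many such choices detect all non-zero elements of the span of $\mathcal G$. Take the product of these algebras and of these tuples.
\end{proof}

For $(R,A)$ in $\cF$, let $\tr(a)\in R$ be the trace of multiplication by $a$. When working with $\cF$, we let an arbitrary cobordism act on $A$ by using $\tr$ in place of $\varepsilon$ at the vertices without outputs. When working with $\cF^u$, we use the usual action. The next lemma follows the method used for matrix invariants in \cite{Pro76}.

\begin{Lemma}\label{le:invariant}
Let $\nu:A^{\otimes P}\to A^{\otimes Q}$ be natural on $\cF$ or on $\cF^u$. For each $n$ there is a $\K$-linear combination of cobordisms that agrees with $\nu$ on all algebras of rank $n$.
\end{Lemma}
\begin{proof}
Put $E=\K^n$. Let $\mathcal P$ be the polynomial ring on the structure constants of a unit, a product and a coproduct on $E$, and also of a counit in the case of $\cF^u$. Let $\mathcal O$ be its quotient by the axioms. Every algebra of rank $n$ is obtained from $\mathcal O\otimes E$ by extension of scalars.

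By naturality, the value of $\nu$ on $\mathcal O\otimes E$ is a $GL_n$-invariant element of $\mathcal O\otimes\Hom(E^{\otimes P},E^{\otimes Q})$. As $GL_n$ is linearly reductive, it lifts to an invariant with coefficients in $\mathcal P$. The first fundamental theorem of invariant theory says that the invariants in mixed tensor powers of $E$ and $E^*$ are spanned by complete contractions. So the lift is a linear combination of maps obtained from tensor products of structure maps and identities by permutations and partial traces.

It remains to see that the maps given by cobordisms are closed under partial traces. With a counit this is clear, because a partial trace can be written using $\Delta(1)$ and $\varepsilon m$.

Without a counit, write $\Delta(a)=\sum a'\otimes a''$, and let $x_l$ and $x^l$ be dual bases of $A$ and its dual. The Frobenius relation and commutativity give
\[(\id\otimes\tr)\Delta(a)=\sum a'\,x^l(a''x_l)=\sum a'x_l\,x^l(a'')=ha .\]
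Tracing an output against an input of a different vertex is a composition. By the Frobenius relation and this formula, it merges the two vertices into a single one. Tracing an output against an input of the same vertex amounts to omitting that input and applying $\tr$ to that output. This is covered by the previous case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:natural}]
In each multidegree, the normalized Hochschild complex is the image of an idempotent that acts on a tensor power of $A$ and is built from products and units. For a given $\bj$ and a given degree of the operation, only finitely many $\bk$ occur. It therefore suffices to show that every natural $\nu:A^{\otimes P}\to A^{\otimes Q}$ comes from a unique element of $cFr_+(P,Q)$. Uniqueness follows from Lemma \ref{le:indep}.

Let $A_\lambda$ be $R[\lambda^{\pm1}]\otimes_RA$ with the coproduct multiplied by $\lambda$, and write $\nu_{A_\lambda}=\sum_k\lambda^k\nu^{(k)}_A$. For each $A$ this sum is finite. Each $\nu^{(k)}$ is natural, and setting $\lambda=1$ gives $\nu=\sum_k\nu^{(k)}$.

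Define the \emph{weight} of a vertex or cobordism as the power of $\lambda$ by which its action is rescaled. By Lemma \ref{le:invariant}, in each rank $\nu^{(k)}$ is a combination of cobordisms of weight $k$. A vertex with $q_v\geq1$ outputs has weight $g_v+q_v-1$. A vertex without outputs contributes a scalar once its inputs are fixed. It has weight $g_v$ for $\cF$ and $g_v-1$ for $\cF^u$. So the only negative weight of a vertex is $-1$. At most $|P|$ vertices of weight $-1$ carry inputs, and the others contribute the scalar $\varepsilon(1)$.

Let $\mathcal G$ be the finite set of positive cobordisms of weight at most $k+|P|$ from subsets of $P$ to $Q$. Let $(R,B)$ be an algebra, with $\varepsilon(1)=0$ in the case of $\cF^u$, and let $z\in B^P$. We have shown that
\begin{equation}\label{eq:span}
\nu_B^{(k)}(z)=\sum_{\Theta\in\mathcal G}r_\Theta\,\Theta(z)\qquad\text{for some } r_\Theta\in R,
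\end{equation}
where each $\Theta$ uses only the entries of $z$ indexed by its own inputs.

We can choose $T$ and $y\in T^P$ such that the $\Theta(y)$, $\Theta\in\mathcal G$, are linearly independent. Indeed, rescaling the entries of a tuple separates cobordisms with different sets of inputs. So by Lemma \ref{le:indep} each non-zero combination is detected by some algebra and some tuple, and we again take a finite product. Choose linear forms $\ell_\Theta$ on $T^{\otimes Q}$ dual to the $\Theta(y)$.

Now let $(R,A)$ and $x\in A^P$ be arbitrary. Put $C=A\times(R\otimes T)$, and let $C^-$ be $C$ with the coproduct negated. The algebra $B=C\times C^-$ has $\varepsilon(1)=0$ if it has a counit. Apply \eqref{eq:span} to $z=(x,y,0)$.

Projecting to $R\otimes T$ shows that $r_\Theta=\ell_\Theta(\nu_T^{(k)}(y))$. This is a scalar in $\K$ that does not depend on $R$, $A$ or $x$. Projecting to $A$ gives $\nu^{(k)}_A(x)=\sum_\Theta r_\Theta\Theta(x)$. Since $\nu^{(k)}$ is multilinear, rescaling the entries of $x$ shows that we may drop the terms that do not use all of $P$. Thus $\nu^{(k)}$ is given by an element $f_k\in cFr_+(P,Q)$.

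For fixed $n\geq|Q|$, only finitely many $\nu^{(k)}$ are non-zero on $T_n$. By Lemma \ref{le:indep}, only finitely many $f_k$ are non-zero. Hence $\nu$ is given by $\sum_kf_k$.
\end{proof}

\begin{Remark}\label{rem:basechange}
Extension of scalars cannot be left out. For a finite-dimensional algebra $A$ over $\K$, consider the projection onto the generalized eigenspace of multiplication by $h$ for the eigenvalue $1$. It commutes with all morphisms over $\K$. On $A=\K$ with $\Delta(1)=t\cdot1\otimes1$ it is the identity for $t=1$ and zero otherwise. This is not a Laurent polynomial in $t$, so the operation is not formal.
\end{Remark}

\section{The operations of small degree}\label{sec:gap}

The ring $\K$ is again arbitrary, and we assume $n_2\geq1$. Let $\bNat_g$ be the direct summand of $\bNat_{cFr}$ formed by the connected diagrams of genus $g$. These diagrams are positive. By Theorem \ref{Th:main} and Lemma \ref{le:degree}, the homology of $\bNat_g$ lies in degrees $0\leq i\leq2g+2n_2-2+n_1+m_1+m_2$.

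\subsection{Adding a handle}
Let $M$ be a functor from $n_1$-tuples of groups to $\K$-modules. Write $M(\Gamma)$ for its value on the groups $\pi_1(G_i,v_i)$, and $M(1)$ for its value on trivial groups. Put
\[C(g)=\bigoplus_\Gamma M(\Gamma),\]
where $\Gamma$ runs over the connected non-degenerate diagrams of genus $g$ with inputs $X_0$. The differential is \eqref{eq:partial}.

For $1\leq a\leq n_2$ let $w_a$ be the vertex of the output $(a,0)$. Raising its genus by one does not change the graph, and defines an injective chain map $h_a:C(g-1)\to C(g)$.

\begin{Lemma}\label{le:onto}
The map $h_a$ is surjective on $H_i$ for $i<g$.
\end{Lemma}
\begin{proof}
We show that the cokernel has no homology below degree $g$. It is the sum over the diagrams in which $w_a$ has genus zero.

Let $\Gamma^\circ$ be obtained from $\Gamma$ by setting all genera to zero and removing the resulting trivial vertices. Then $G(\Gamma)$ is a subdivision of $G(\Gamma^\circ)$. Collapsing a proper piece of an edge of $G(\Gamma^\circ)$ preserves $\Gamma^\circ$. Collapsing an undivided edge lowers $|\Gamma^\circ|$. So we can filter the cokernel by $|\Gamma^\circ|$, and the associated graded complex splits according to $\Lambda=\Gamma^\circ$.

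Put $G=G(\Lambda)$ and $t=g-g(\Lambda)$. A diagram over $\Lambda$ is given by a multiplicity at each vertex of $G$ and a sequence of positive multiplicities along each edge, with total $t$. These data index the cells of the symmetric product $\SP^tG$, which are again products of simplices. A proper piece of an edge has distinct ends, so collapsing it adds the two multiplicities. It induces the identity on $M(\Gamma)=M(\Lambda)$.

With the signs \eqref{eq:sign}, the computation in Lemma \ref{le:cells} identifies the summand of $\Lambda$ with
\[M(\Lambda)\otimes C_{*-|\Lambda|}(\SP^tG,\SP^{t-1}G),\]
up to the overall sign of the differential. Here $\SP^{t-1}G$ is included by adding the point $w_a$, and it is empty for $t=0$.

The homology of this pair depends only on the pointed homotopy type of $G$. For a wedge of $r$ circles, the relative cellular complex is the weight $t$ part of the $r$-th tensor power of the reduced bar complex of $\K[x]$. The homology of that bar complex is free on two classes, one of degree and weight $0$ and one of degree and weight $1$. So the homology of the pair is free and lies in degree $t$.

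Hence the summand of $\Lambda$ has homology only in degree $|\Lambda|+t$. By Lemma \ref{le:degree} this is at least $g(\Lambda)+t=g$.
\end{proof}

Define a self-map $p_a$ of $C(g)$ as follows. It is zero if $k_a>0$. If $k_a=0$, the $a$-th circle is a single loop of $G(\Gamma)$, and $p_a$ is induced on $M(\Gamma)$ by the self-map of the graph that collapses this loop.

This is a chain map. The only case to check is $k_a=1$. There the two faces give the same diagram, and after composing with $p_a$ each collapses both edges of the circle. The $p_a$ are commuting idempotents, and they commute with $h_a$.

The following lemma is a diagrammatic form of the classical fact that the handle element annihilates Hochschild homology in positive degrees.

\begin{Lemma}\label{le:htpy}
The maps $h_a$ and $p_ah_a$ are chain homotopic.
\end{Lemma}
\begin{proof}
Let $\tau\Gamma$ be obtained from $\Gamma$ by renaming each inner output $(a,s)$ as $(a,s+1)$ and adding a new output $(a,1)$ at $w_a$. Its graph is $G(\Gamma)$ with a new loop $(a,0)$ at $w_a$, and the old edge $(a,s)$ is now called $(a,s+1)$. The inclusion of graphs defines a map $\tau:C(g-1)\to C(g)$ of degree one.

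This map commutes with the faces of the other circles. On the $a$-th circle we have $d_0\tau=h_a$. If $k_a\geq1$, then $d_{s+1}\tau=\tau d_s$ for $0\leq s\leq k_a$. If $k_a=0$, then $d_1\tau=p_ah_a$. Hence $(-1)^{k_1+\dots+k_{a-1}}\tau$ is the required homotopy.
\end{proof}

\subsection{Result and proof}

\begin{Theorem}\label{Th:gap}
Let $g\geq1$. Then $H_0(\bNat_g)\cong\K$ and $H_i(\bNat_g)=0$ for $0<i<g$. If $n_1\geq1$ or $g$ is odd, then $H_g(\bNat_g)$ contains a class that acts non-trivially on homology for the algebra $\K[x]/(x^2)$.
\end{Theorem}

The generator of $H_0$ projects each input to Hochschild degree zero, multiplies the results together with $h^g$, and applies an iterated coproduct.

\begin{proof}
By Lemmas \ref{le:onto} and \ref{le:htpy}, each $p_a$ is the identity on $H_i(C(g))$ for $i<g$. So is the idempotent $p=p_1\cdots p_{n_2}$, which vanishes in positive degrees. In degree zero there is exactly one connected diagram of genus $g$, and $p$ collapses its graph to a point. Therefore $H_0(C(g))\cong M(1)$ and $H_i(C(g))=0$ for $0<i<g$.

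Apply this to the functors $M=I^N/I^{N+1}$. For $N=0$ we have $M(1)=\K$, and for $N\geq1$ we have $M(1)=0$. The connected genus $g$ part of $\hlD$ is the direct sum of the complex for $N=0$, given by constant loops, and the completion of $F^1$. All quotients $F^N/F^{N+1}$ of the latter are exact in degrees $i<g$. By successive approximation, so is the completion. The first claim now follows from Theorem \ref{Th:main}.

Let $A=\K[x]/(x^2)$, with $\varepsilon(1)=0$, $\varepsilon(x)=1$ and $\Delta(1)=1\otimes x+x\otimes1$. An iterated coproduct of $1$ is the sum of all tensors with one factor $1$ and all other factors $x$. The module $\bC_j(A)$ has the basis $z_j=1\otimes x^{\otimes j}$ and $x^{\otimes(j+1)}$. The second element is a cycle, and for $j\geq1$ the boundary of $z_j$ is $(1+(-1)^j)x^{\otimes j}$. So $z_0$ and $z_1$ are cycles. Also, the coefficient $\phi_j$ of $z_j\otimes x\otimes\dots\otimes x$ is a cocycle on the target of \eqref{eq:op}, where the factors after the first are taken in degree zero.

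Let $\Gamma$ be the diagram with $\bk=(g,0,\dots,0)$ and a single vertex, of genus zero. It has genus $g$, and its $g+1$ faces are the same diagram.

If $g$ is odd, then $(\Gamma,1)$ is a cycle. Apply it to the tensor product of units. The cocycle $\phi_g$ takes the value $1$ on the result.

If $g$ is even and $n_1\geq1$, let $e$ be the loop given by the edge $(1,0)$, in the first factor of $\Pi(\Gamma)$. The face $d_0$ kills $e-1$, and the other $g$ faces send it to the same element. So $(\Gamma,e-1)$ is a cycle. Apply it to $z_1\otimes1\otimes\dots\otimes1$. It inserts the inner factor $x$ of $z_1$ on the edge $e$, and $\phi_{g+1}$ takes the value $\pm1$ on the result.
\end{proof}

The detection of cycles by a two-dimensional Frobenius algebra follows Wahl's examples of higher operations in \cite{Wah16}.

Sullivan diagrams act on commutative Frobenius algebras through the functor $\SD\to\lD$ of \cite[Proposition 2.7]{Kla13a}, and likewise in the shifted case. In the next statement, degrees are counted before the shift.

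\begin{Cor}\label{cor:string}
Let $\Sigma$ be a connected surface of genus $g_\Sigma$ with $n_2\geq1$ outgoing boundary circles and $b$ other boundary circles. Let $d$ be even, or let $2$ be invertible in $\K$. Then every class of degree $0<i<2g_\Sigma+b-1$ in the component of $\Sigma$ in $H_*(\SD_d)$ maps to zero in $H_*(\bNat_{cFr_d})$.
\end{Cor}
\begin{proof}
Let $\Gamma$ underlie a Sullivan diagram of type $\Sigma$. Then $\Sigma$ is homotopy equivalent to $G(\Gamma)$ with $g_v$ loops attached at each vertex $v$. Hence
\[2-2g_\Sigma-n_2-b=|V|-(|\Gamma|+n_2)-\sum_vg_v ,\]
which says that $g(\Gamma)=2g_\Sigma+b-1$.

For even $d$ the shift is only a regrading, and Theorem \ref{Th:gap} applies. For odd $d$ the coproduct is antisymmetric, so $2h=0$. Then $o(\Gamma)=0$ unless all $g_v$ vanish. By Lemma \ref{le:degree}, this part of $\lD_d$ is zero in degrees below $g(\Gamma)$.
\end{proof}

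For $\K=\Q$ the corollary applies to the models of \cite{LS08}. This gives the statement in Corollary \ref{Co:E} about the string operations of \cite[Section 6]{WW16}.

\appendix
\section{A list of the complexes}\label{sec:overview}

\begin{center}
\begin{tabular}{|l|p{8.2cm}|l|}
\hline
Complex & Description & Defined in\\ \hline
$\lD$ & looped diagrams, $\bigoplus_\Gamma\K[\Pi(\Gamma)]$ & Def.\ \ref{def:lD}\\
$\hlD$ & completion of $\lD$ at the augmentation ideals & Def.\ \ref{def:lD}\\
$\lD_+$, $\hlD_+$ & the parts in which every vertex has an output & Def.\ \ref{def:lD}\\
$\lD_d$, $\hlD_d$ & versions for a coproduct of degree $d$ & Sec.\ \ref{sec:shift}\\
$\iplD$ & Klamt's product over types, for positively oriented loops & Sec.\ \ref{sec:ipl}\\
$U$ & total complex of all diagrams with inputs $X_\bj$ & Sec.\ \ref{sec:nat}\\
$\bNat_{cFr}$ & formal operations, the normalized part of $U$ & Sec.\ \ref{sec:nat}\\
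$\overline U{}^{an}$ & anchored formal operations & Sec.\ \ref{sec:anchor}\\
$\bNat_g$ & connected formal operations of genus $g$ & Sec.\ \ref{sec:gap}\\ \hline
\end{tabular}
\end{center}

\end{document}
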